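# The extended Schwinger master theorem by one differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calixto and Pérez-Romero expanded $\det(I-tX)^{-\lambda}$, for a $2\times2$ matrix $X$, in powers of $\det X$ and traces of Wigner matrices. We prove their theorem by differentiating a product of two binomial series once. The proof uses no induction, no identity between binomial coefficients and no earlier master theorem, and it works for every complex $\lambda\ne1$. We also prove their $N\times N$ version by one application of Cauchy's integral formula, which gives a compact formula for its coefficients. Finally we give short proofs of their results on conformal wavelets.

## 1. Introduction

### 1.1 The theorem

Let $X$ be a complex $N\times N$ matrix and $u$ a column of $N$ variables. Let $\mathcal D^{(p)}(X)$ be the matrix of the substitution $u\mapsto Xu$ on forms of degree $p$. In multi-index notation,

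$$
\frac{(Xu)^\alpha}{\sqrt{\alpha!}}=\sum_{|\beta|=p}\mathcal D^{(p)}_{\alpha\beta}(X)\,\frac{u^\beta}{\sqrt{\beta!}},\qquad |\alpha|=p. \tag{1}
$$

By the multinomial theorem,

$$
\mathcal D^{(p)}_{\alpha\beta}(X)=\sqrt{\alpha!\,\beta!}\;\sum_{m}\prod_{i,k}\frac{x_{ik}^{m_{ik}}}{m_{ik}!}, \tag{2}
$$

where $m$ runs over the nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$. These are the solid harmonics used in [CP]. For $N=2$, $p=2j$, $\alpha=(j+q,j-q)$ and $\beta=(j+q',j-q')$, they are Wigner's functions $\mathcal D^j_{qq'}(X)$. Put

$$h_p(X)=\operatorname{tr}\mathcal D^{(p)}(X),$$

so that $h_{2j}=\sum_{q=-j}^j\mathcal D^j_{qq}$ when $N=2$.

Fix a complex number $\lambda\neq1$. Powers are principal values. Define $a_k$ by the binomial series

$$
(1-x)^{1-\lambda}=\sum_{k\ge0}a_kx^k,\qquad a_k=\binom{k+\lambda-2}{k}.
$$

**Theorem 1.** *For every $2\times2$ matrix $X$,*

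$$
\sum_{p,n\ge0}\frac{p+1}{\lambda-1}\,a_n\,a_{n+p+1}\;t^{p+2n}(\det X)^n\,h_p(X)=\det(I-tX)^{-\lambda}. \tag{3}
$$

*This is an identity of formal power series in $t$. It also holds, with absolute convergence, whenever both eigenvalues of $tX$ have modulus less than $1$.*

For an integer $\lambda\ge2$ and $p=2j$ we have

$$a_n=\binom{n+\lambda-2}{\lambda-2},\qquad a_{n+p+1}=\binom{n+2j+\lambda-1}{\lambda-2}.$$

In that case (3) is exactly the $\lambda$-extended Schwinger master theorem [CP, Theorem 2.3].

### 1.2 Earlier proofs

**Double induction.** The proof in [CP] starts from Schwinger's theorem and inducts on $\lambda$. Each step applies a differential operator, multiplies by a geometric series and resums. It then needs a binomial summation identity, which is proved by a second induction.

**Character expansions.** The product $(\det X)^nh_p(X)$ is the Schur polynomial $s_{(n+p,n)}$ of the eigenvalues. So (3) is the rank-two case of a classical expansion of Hua [H, Chapter I], generalized by Faraut and Korányi [FK]. It also follows from Cauchy's identity and the hook-content formula [M, Chapter I]. The expansions for exponents $1$ and $2$ appear in [FL, Propositions 25 and 27].

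The shortest earlier route I know is the determinantal method as presented by Balantekin [B, §II]. One expands $(1-x)^{-\lambda}=\sum b_kx^k$, multiplies by the Vandermonde determinant of the eigenvalues, and collects alternating terms. This produces the coefficient as a Toeplitz minor,

$$b_{n+p}\,b_n-b_{n+p+1}\,b_{n-1}\qquad(b_{-1}=0).$$

A second calculation is then needed to factor the minor into the product in (3).

**Gegenbauer polynomials.** For eigenvalues $e^{\pm i\theta}$, (3) expands the Gegenbauer polynomials $C^\lambda_d$ in the polynomials $C^1_p$. It is therefore a case of Gegenbauer's connection formula [AAR, §7.1]. On this route the work lies in the quoted formula.

### 1.3 What is new

1. **A proof of Theorem 1 with no coefficient evaluation (§2).** We expand with exponent $1-\lambda$ instead of $-\lambda$ and apply $x\partial_x-y\partial_y$. The factors $p+1$, $a_n$ and $a_{n+p+1}$ then appear already multiplied together. This removes both inductions of [CP], and it removes the second calculation of the determinantal method.

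   Passing to eigenvalues and using antisymmetry are classical ideas. In hindsight, our computation is a confluent $2\times2$ case of Hua's expansion of $\det[f(x_iy_k)]$ (see [B, (6.4)]). We reach it directly, without a second set of variables or a confluent limit.

2. **A formula for the $N\times N$ coefficients (§3).** In [CP, Theorem A.2] these are $(\lambda-2)$-fold nested sums over multi-indices. Simplifications are stated there only for $\lambda\le5$ or $N\le3$. We obtain one formula for all $N$ and all complex $\lambda\ne1$, which I have not found in the literature. For $N\geq3$ this expansion is not the Schur expansion.

Section 4 proves the wavelet results of [CP]. It uses standard reproducing-kernel ideas, and I claim no new statement there. Sections 3 and 4 are not needed for Theorem 1.

## 2. Proof of Theorem 1

Substituting twice in (1) gives $\mathcal D^{(p)}(XY)=\mathcal D^{(p)}(X)\mathcal D^{(p)}(Y)$, so $h_p$ is invariant under conjugation. For diagonal $X$, the matrix $\mathcal D^{(p)}(X)$ is diagonal. Hence, if $X$ has eigenvalues $x_1,\dots,x_N$,

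$$
h_p(X)=\sum_{|\alpha|=p}x_1^{\alpha_1}\cdots x_N^{\alpha_N}. \tag{4}
$$

This holds first for diagonalizable $X$, and then for all $X$ by continuity.

Now let $N=2$, and let $x,y$ be the eigenvalues of $tX$, with $|x|,|y|<1$. The $a_k$ grow at most polynomially, so by (4) the series in (3) converges absolutely and locally uniformly in $(x,y)$. Call its sum $L$. By continuity we may assume $x\ne y$.

Put $k=n+p+1$. By (4),

$$(x-y)\det(tX)^n\,h_p(tX)=x^ky^n-x^ny^k.$$

Therefore

$$
\begin{aligned}
(\lambda-1)(x-y)\,L
&=\sum_{k>n\ge0}(k-n)\,a_ka_n\,(x^ky^n-x^ny^k)\\
&=\sum_{k,n\ge0}(k-n)\,a_ka_n\,x^ky^n\\
&=(x\partial_x-y\partial_y)\Big[(1-x)^{1-\lambda}(1-y)^{1-\lambda}\Big]\\
&=(\lambda-1)\,\frac{x(1-y)-y(1-x)}{(1-x)^\lambda(1-y)^\lambda}.
\end{aligned}
$$

The last numerator is $x-y$, so $L=\det(I-tX)^{-\lambda}$. For any $X$ this holds for all small $t$, so it also holds for formal power series. ∎

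**Remark.** For $\lambda>1$ the disc of convergence in $t$ cannot be enlarged, because the right side of (3) is unbounded as $t$ approaches the reciprocal of an eigenvalue. The conditions $|x_{11}|,|x_{22}|,|x_{12}x_{21}|,|\det X|<1$ of [CP, Proposition 6.1] do not ensure convergence at $t=1$. The matrix with all entries $3/4$ satisfies them and has eigenvalue $3/2$. Theorem 1 supplies the convergence that the applications need.

## 3. Matrices of any size

Let $X$ be $N\times N$ with $N\ge2$, and write

$$
P(t)=\det(I-tX)=\sum_{r=0}^N(-1)^re_rt^r,\qquad \tau_r=(-1)^r(r-1)e_r\quad(2\le r\le N).
$$

The $\tau_r$ are the polynomials $\widehat T_r$ of [CP]. Multiplying $N$ geometric series and using (4) gives the MacMahon–Schwinger identity

$$
\sum_{p\ge0}h_pt^p=\frac1{P(t)}. \tag{5}
$$

For a multi-index $\sigma=(\sigma_2,\dots,\sigma_N)$ put

$$
|\sigma|=\sum_r\sigma_r,\qquad \|\sigma\|=\sum_r r\sigma_r,\qquad M(\sigma)=\frac{|\sigma|!}{\sigma!}.
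$$

Let $S_\sigma$ be a sum of $|\sigma|$ independent random integers, of which $\sigma_r$ are uniform on $\{1,\dots,r-1\}$. The expectation $\mathbb E$ below is thus a finite average.

**Theorem 2.** *For every complex $\lambda\ne1$, as formal power series in $t$,*

$$
\det(I-tX)^{-\lambda}=\sum_{p,\sigma}\frac{p+1}{\lambda-1}\,C^\lambda_{p,\sigma}\,t^{p+\|\sigma\|}\,\tau^\sigma h_p, \tag{6}
$$

*where*

$$
C^\lambda_{p,\sigma}=M(\sigma)\;a_{|\sigma|}\;\mathbb E\big[a_{p+1+S_\sigma}\big]. \tag{7}
$$

*For integers $\lambda\ge2$, this coefficient equals the one in [CP, Theorem A.2], namely*

$$
\frac1{(\lambda-2)!}\sum_{\gamma^{(0)}+\dots+\gamma^{(\lambda-2)}=\sigma}\ \prod_{k=0}^{\lambda-2}M(\gamma^{(k)})\prod_{k=0}^{\lambda-3}\Big(p+k+2+\big\|\gamma^{(0)}+\dots+\gamma^{(k)}\big\|\Big). \tag{8}
$$

For $N=2$ we have $S_\sigma=\sigma_2$, so this gives a second proof of the formal identity (3). The method is the change of variable in Cauchy's formula that underlies Faber's polynomial expansions [F].

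**Proof of (6) with coefficients (7).** The polynomial $\tau^\sigma h_p$ is homogeneous of degree $p+\|\sigma\|$ in $X$. So it suffices to take $t=1$ and $X$ small. Set

$$
v(z)=z\det(I-X/z)=z-e_1+\sum_{r=2}^N\frac{\tau_r\,z^{1-r}}{r-1},\qquad F(z)=\big(v(1)-v(z)\big)^{1-\lambda}.
$$

We work near the circle $|z|=\frac12$. For small $X$, the function $v(z)$ is close to $z$ there, $v(1)=\det(I-X)$ is close to $1$, and all series below converge absolutely.

The image of the circle under $v$ winds once around $0$. It lies in the disc $|\zeta|<\frac34$, on which $(v(1)-\zeta)^{-\lambda}$ is holomorphic. Cauchy's formula, with $\zeta=v(z)$, gives

$$
v(1)^{-\lambda}=\frac1{2\pi i}\oint\big(v(1)-v(z)\big)^{-\lambda}\frac{v'(z)}{v(z)}\,dz=\frac1{\lambda-1}\cdot\frac1{2\pi i}\oint\frac{F'(z)}{v(z)}\,dz.
$$

By (5), $1/v(z)=\sum_ph_pz^{-p-1}$. Writing $[z^k]$ for a Laurent coefficient, we obtain

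$$
\det(I-X)^{-\lambda}=\sum_{p\ge0}\frac{p+1}{\lambda-1}\,h_p\;[z^{p+1}]F(z). \tag{9}
$$

Next,

$$
v(1)-v(z)=(1-z)\Big(1-\sum_{r=2}^N\tau_r\,\frac{z^{-1}+\dots+z^{-(r-1)}}{r-1}\Big).
$$

The binomial and multinomial theorems therefore give

$$
F(z)=\Big(\sum_{k\ge0}a_kz^k\Big)\Big(\sum_\sigma a_{|\sigma|}\,M(\sigma)\,\tau^\sigma\,\mathbb E\big[z^{-S_\sigma}\big]\Big).
$$

Inserting the coefficient of $z^{p+1}$ into (9) gives (6) with the coefficients (7).

**Proof that (7) equals (8).** The sum (8) records the iteration used in [CP], which we write in operator form. Let $\theta=t\,d/dt$ and

$$
Q=P-\theta P=1-\sum_{r=2}^N\tau_rt^r,\qquad\text{so that}\qquad Q^{-1}=\sum_\gamma M(\gamma)\,\tau^\gamma t^{\|\gamma\|}.
$$

Since $(\theta+k)P^{-k}=kQP^{-k-1}$, equation (5) gives

$$
P^{-\lambda}=\frac1{(\lambda-1)!}\;Q^{-1}(\theta+\lambda-1)\cdots Q^{-1}(\theta+2)\,Q^{-1}(\theta+1)\sum_ph_pt^p.
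$$

Expand each $Q^{-1}$ and use $\theta t^m=mt^m$. The result is (6) with the coefficients (8).

It remains to see that the coefficients in (6) are unique. Companion matrices show that $e_1,\dots,e_N$ take arbitrary values. By (5), $h_p$ is monic of degree $p$ in $e_1$, with coefficients in $\mathbb C[e_2,\dots,e_N]$. So the products $\tau^\sigma h_p$ are linearly independent, and (7) equals (8). ∎

## 4. Conformal wavelets

In this section $\lambda\ge4$ is an integer, and $\dagger$ denotes the conjugate transpose. Let $\mathbb D$ be the set of complex $2\times2$ matrices $Z$ with $I-Z^\dagger Z>0$. With $dZ$ denoting Lebesgue measure, put

$$
d\nu=c_\lambda\det(I-Z^\dagger Z)^{\lambda-4}\,dZ,\qquad c_\lambda=\frac{(\lambda-1)(\lambda-2)^2(\lambda-3)}{\pi^4}.
$$

Let $\mathcal H$ be the Hilbert space of holomorphic functions in $L^2(\mathbb D,\nu)$. Its inner product is antilinear in the first argument.

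The group $G=U(2,2)$ consists of the block matrices $g=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with

$$
A^\dagger A-C^\dagger C=I,\qquad D^\dagger D-B^\dagger B=I,\qquad A^\dagger B=C^\dagger D. \tag{10}
$$

Its action on $\mathbb D$, and the representation considered in [CP], are

$$
gZ=(AZ+B)(CZ+D)^{-1},\qquad [\mathcal U(g^{-1})\phi](Z)=\det(CZ+D)^{-\lambda}\phi(gZ).
$$

Step 2 below shows that the action is transitive and preserves $\det(I-W^\dagger W)^{-4}dW$. The stabilizer $U(2)\times U(2)$ of $0$ is compact. So the map $g\mapsto W=g0$ sends a Haar measure $\mu$ to $V\det(I-W^\dagger W)^{-4}dW$, for a constant $V>0$. The normalization in [CP] is $V=((2\pi)^3/2)^2$.

**Theorem 3** ([CP, Propositions 5.2 and 5.3, Theorem 5.4]).

*(a) The representation $\mathcal U$ is unitary and irreducible. The constant function $1$ is an admissible unit vector, and the wavelets $\psi_g=\mathcal U(g)1$ form a tight frame:*

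$$
\int_G|\langle\psi_g,\phi\rangle|^2\,d\mu(g)=\frac V{c_\lambda}\,\|\phi\|^2\qquad(\phi\in\mathcal H). \tag{11}
$$

*Equivalently, $\int_G|\psi_g\rangle\langle\psi_g|\,d\mu(g)=(V/c_\lambda)\,\mathrm{Id}$ in the weak sense.*

*(b) The following polynomials form an orthonormal basis of $\mathcal H$:*

$$
\varphi^{p,n}_{\alpha\beta}(Z)=\sqrt{\frac{p+1}{\lambda-1}\,a_na_{n+p+1}}\;(\det Z)^n\,\mathcal D^{(p)}_{\alpha\beta}(Z),\qquad p,n\ge0,\quad|\alpha|=|\beta|=p.
$$

The basis goes back to Rühl [R]. The basis and the resolution of the identity are both recorded in [Mu]. Step 1 below is Hua's row-by-row integration [H], and Step 3 is the usual coherent-state argument (see [P]). Step 4 replaces the radial integrals, Wigner orthogonality relations and summation identity of [CP, Appendix C] by a dimension count.

**Proof.**

*Step 1: $\nu$ has mass one.* Write the rows of $Z$ as $z$ and $wR$, where $R=(I-z^\dagger z)^{1/2}$. Then

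$$I-Z^\dagger Z=R(I-w^\dagger w)R.$$

So $z$ and $w$ range independently over the unit ball of $\mathbb C^2$, and

$$\det(I-Z^\dagger Z)=(1-|z|^2)(1-|w|^2),\qquad dZ=(1-|z|^2)\,dz\,dw.$$

In polar coordinates, $\int_{|z|<1}(1-|z|^2)^s\,dz=\pi^2/((s+1)(s+2))$. The product of its values at $s=\lambda-3$ and $s=\lambda-4$ is $1/c_\lambda$.

*Step 2: unitarity.* Put $J=J(g,Z)=CZ+D$. By (10),

$$J^\dagger J-(AZ+B)^\dagger(AZ+B)=I-Z^\dagger Z.$$

Hence $J$ is invertible, $Z'=gZ$ lies in $\mathbb D$, and

$$
\det(I-Z'^\dagger Z')=|\det J|^{-2}\det(I-Z^\dagger Z). \tag{12}
$$

The differential of $Z\mapsto Z'$ is $E\mapsto(A-Z'C)EJ^{-1}$. Also

$$
\begin{pmatrix}I&-Z'\\0&I\end{pmatrix}g\begin{pmatrix}I&Z\\0&I\end{pmatrix}=\begin{pmatrix}A-Z'C&0\\C&J\end{pmatrix}.
$$

Since $|\det g|=1$, we get $|\det(A-Z'C)|=|\det J|^{-1}$. So the real Jacobian is $|\det J|^{-8}$.

Together with (12), this shows that $\det(I-Z^\dagger Z)^{-4}dZ$ is invariant and that $\mathcal U(g^{-1})$ is an isometry. Block multiplication gives $J(gg',Z)=J(g,g'Z)J(g',Z)$, so $\mathcal U$ is a unitary representation.

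For transitivity, given $W\in\mathbb D$, take

$$A=(I-WW^\dagger)^{-1/2},\quad D=(I-W^\dagger W)^{-1/2},\quad B=WD,\quad C=W^\dagger A.$$

These blocks satisfy (10), and $g0=W$.

*Step 3: the frame identity.* The probability measure $\nu$ is invariant under the rotations $Z\mapsto e^{is}Z$. Averaging over them and using the mean value property gives $\langle1,\phi\rangle=\phi(0)$. Thus, with $W=g0=BD^{-1}$,

$$
\langle\psi_g,\phi\rangle=\langle1,\mathcal U(g^{-1})\phi\rangle=(\det D)^{-\lambda}\phi(W). \tag{13}
$$

By (12) at $Z=0$, we have $|\det D|^{-2}=\det(I-W^\dagger W)$. Integrating the squared modulus of (13) over $G$ therefore gives (11). Admissibility is the case $\phi=1$, and the operator form follows by polarization.

A bounded operator commuting with $\mathcal U$ commutes with the rotations, whose only fixed vectors are the constants. So it multiplies $1$, and hence every $\psi_g$, by the same scalar. The $\psi_g$ span a dense subspace by (11), so the operator is scalar. This proves irreducibility and completes (a).

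*Step 4: the basis.* Put $K_W(Z)=\det(I-W^\dagger Z)^{-\lambda}$. The bottom block row of $g^{-1}$ is $(-B^\dagger,D^\dagger)$, so $\psi_g=(\det D^\dagger)^{-\lambda}K_W$. Thus (13) says that

$$\langle K_W,\phi\rangle=\phi(W)\qquad(W\in\mathbb D).$$

Enumerate the polynomials in (b) as $\varphi_i$. By (2), $\mathcal D^{(p)}(W^\dagger)=\mathcal D^{(p)}(W)^\dagger$. So Theorem 1 with $tX=W^\dagger Z$ reads

$$
K_W(Z)=\sum_i\overline{\varphi_i(W)}\,\varphi_i(Z). \tag{14}
$$

Grouped by degree, this series converges uniformly for $Z\in\mathbb D$, because $\|W^\dagger Z\|\le\|W\|<1$ in operator norm.

Homogeneous polynomials of different degrees are orthogonal, by rotation invariance. Pairing (14) with a homogeneous polynomial $\phi$ of degree $d$ therefore gives

$$
\phi=\sum_{\deg\varphi_i=d}\langle\varphi_i,\phi\rangle\,\varphi_i. \tag{15}
$$

So the $\varphi_i$ of degree $d$ span the forms of degree $d$ in four variables. Their number is

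$$(d+1)^2+(d-1)^2+\cdots=\binom{d+3}3,$$

because $\binom{d+3}3-\binom{d+1}3=(d+1)^2$. This is the dimension of that space of forms, so they are linearly independent. Taking $\phi=\varphi_l$ in (15) now gives $\langle\varphi_i,\varphi_l\rangle=\delta_{il}$.

Finally, a function orthogonal to every $\varphi_i$ is orthogonal to every $K_W$ by (14), so it vanishes. This proves (b). ∎
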